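\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Affine and degenerate affine BMW algebras:\\ A short computation of the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daugherty, Ram and Virk, extending a result of Nazarov, showed that the centers of the affine and degenerate affine BMW algebras are rings of symmetric functions with a cancellation property. We give one short proof for both algebras, starting from the same basis theorem. A suitable placement of the polynomial generators in the basis turns the commutators we need into multiplication by a difference of two variables. The cancellation property then supplies a factor which annihilates the contraction $e_i$, and this reduces centrality to a check on $y_i+y_{i+1}$ and $y_iy_{i+1}$.
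\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The degenerate affine BMW algebras \cite{Naz} and the affine BMW algebras \cite{Ha,OR} are the orthogonal and symplectic counterparts of the degenerate affine and affine Hecke algebras of type A. Each is generated by crossings $t_i$, contractions $e_i$, and a ring $P$ of polynomials or Laurent polynomials in $y_1,\ldots,y_k$. Nazarov \cite[Cor.\ 4.10]{Naz} described the center in the degenerate case by odd power sums. Daugherty, Ram and Virk \cite[Theorems 4.2 and 4.5]{DRV} proved that, in both cases, the center consists of the symmetric functions in $P$ which have a cancellation property. In the degenerate case this is the $Q$-cancellation property of Pragacz \cite{Pr}.

The proof in \cite{DRV} is carried out once for each algebra. It starts from the basis theorem of \cite{Naz,AMR,GH2} and compares terms with the most crossings to show that a central element lies in $P$. It then expands $t_1y_1^ay_2^b$ for all $a$ and $b$, and recognizes the cancellation property in the resulting sums. Sartori \cite[\S4]{Sa} adapted this method to the degenerate affine walled Brauer algebra. Here we keep the basis theorem and replace both of the later steps.

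In section \ref{sec:defns} we write the two algebras in a common notation. Section \ref{sec:identity} contains the computation that replaces the expansions of \cite{DRV}. Let $r_i$ be $y_i+y_{i+1}$ in the degenerate case and $y_iy_{i+1}-1$ in the affine case. Since $r_ie_i=0$, the element $r_it_i$ behaves like a Hecke algebra generator, and the classical Hecke algebra calculation (cf.\ \cite{Lu}) shows that it commutes with symmetric functions. The cancellation property says that $f$ is a multiple of $r_i$ plus a function of the other variables, so $f$ itself provides the factor $r_i$. A polynomial factor annihilating the $e_i$ also produces the central elements of the affine VW superalgebra \cite[Theorem 53]{B+}.

In section \ref{sec:center} we compute the center. A basis element is a Brauer diagram with a power of a variable at one end of each edge, and either end may be used. This follows from the standard sliding relations, which are also quoted in \cite[\S4]{DRV}; we include a proof. The new point is to put variables at both the top and the bottom of the first column in which a diagram differs from the identity. The centralizer of $P$ can then be read off, with no lower order terms to control.

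\section{Affine and degenerate affine BMW algebras}\label{sec:defns}

In this section we fix notation in which $W_k$ denotes either of the two algebras. Let $C$ be a commutative ring. In the \emph{degenerate case}, assume that $2$ is invertible, and fix $\epsilon=\pm1$ and $\omega_n\in C$ for $n\ge0$. In the \emph{affine case}, fix units $q,z\in C$ with $q-q^{-1}$ invertible, and $\omega_n\in C$ for $n\in\mathbb Z$ with $\omega_0=1+(z-z^{-1})/(q-q^{-1})$. Set
$$
\begin{array}{c|c|c}
 &\text{degenerate case}&\text{affine case}\\ \hline
P & C[y_1,\ldots,y_k] & C[y_1^{\pm1},\ldots,y_k^{\pm1}]\\
\bar y_i & -y_i & y_i^{-1}\\
r_i & y_i+y_{i+1} & y_iy_{i+1}-1\\
c_i & 1 & (q-q^{-1})y_{i+1}\\
(Q,z) & (0,\epsilon) & (q-q^{-1},z)
\end{array}
$$
Up to a unit, $r_i$ is $y_{i+1}-\bar y_i$, so it is not a zero divisor in $P$.

Let $B$ be the finite BMW algebra. It is spanned by the tangles on $k$ strands up to regular isotopy, and generated by the crossings $t_i^{\pm1}$ and the cup-cap tangles $e_i$, for $1\le i<k$. Crossings satisfy the skein relation
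\begin{equation}\label{skein}
t_i-t_i^{-1}=Q(1-e_i),
\end{equation}
a kink has value $z^{\pm1}$ (with $e_it_i=z^{-1}e_i$), and a free loop has value $\omega_0$. By \cite{MW} (see also \cite{GH1}) this agrees with the definition by generators and relations. In the degenerate case $B$ is the Brauer algebra, with transpositions $\epsilon t_i$.

The algebra $W_k$ is generated by $B$ and $P$, with the relations $e_1y_1^ne_1=\omega_ne_1$ and
\begin{gather}
t_iy_j=y_jt_i\quad\text{and}\quad e_iy_j=y_je_i,\qquad\text{for } j\ne i,i+1,\label{far}\\
r_it_i=t_ir_i\qquad\text{and}\qquad r_ie_i=e_ir_i=0,\label{kill}\\
t_iy_i=y_{i+1}t_i-c_i(1-e_i)\qquad\text{and}\qquad t_iy_{i+1}=y_it_i+(1-e_i)c_i.\label{cross}
\end{gather}
In the affine case, by \eqref{skein}, each relation in \eqref{cross} is equivalent to $y_{i+1}=t_iy_it_i$. These are the algebras $\mathcal W_k$ (with $\kappa_0,\kappa_1\in C$) and $W_k$ of \cite[\S2]{DRV}, where $\omega_n$ is written $z_0^{(n)}$ and $Z_0^{(n)}$, respectively.

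As in \cite[\S4]{DRV}, the parameters are assumed to be \emph{admissible}. With $\Omega^\pm(u)=\sum_{n\ge0}\omega_{\pm n}u^{-n}$, this means that
$$\big(\Omega^+(u)+\epsilon u-\tfrac12\big)\big(\Omega^+(-u)-\epsilon u-\tfrac12\big)=\tfrac14-u^2$$
in the degenerate case, and that
$$\Big(\Omega^+(u)+\frac{z^{-1}}{Q}-\frac{u^2}{u^2-1}\Big)\Big(\Omega^-(u)-\frac{z}{Q}-\frac{u^2}{u^2-1}\Big)=-\frac{(u^2-q^2)(u^2-q^{-2})}{Q^2(u^2-1)^2}$$
in the affine case. Admissibility is used only through Theorem \ref{basis}.

\section{An identity in affine and degenerate affine BMW algebras}\label{sec:identity}

In this section we remove $e_i$ from \eqref{cross}. The symmetric group $S_k$ acts on $P$ by permuting the variables. Let $s_i$ be the transposition $(i,i+1)$, let $P^{s_i}$ be its ring of invariants, and let $P_i$ be the ring of elements of $P$ which involve neither $y_i$ nor $y_{i+1}$.

\begin{prop}\label{hecke}
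The element $\tau_i=r_it_i$ commutes with $P^{s_i}$.
\end{prop}

\begin{proof}
Multiplying \eqref{cross} by $r_i$ gives
\begin{equation}\label{tau}
\tau_iy_i=y_{i+1}\tau_i-r_ic_i\qquad\text{and}\qquad\tau_iy_{i+1}=y_i\tau_i+r_ic_i.
\end{equation}
So $\tau_i$ commutes with $y_i+y_{i+1}$, and
$$\tau_iy_iy_{i+1}=y_{i+1}(y_i\tau_i+r_ic_i)-r_ic_iy_{i+1}=y_iy_{i+1}\tau_i.$$
By \eqref{far}, $\tau_i$ commutes with $P_i$. The ring $P^{s_i}$ is generated over $P_i$ by $y_i+y_{i+1}$ and $y_iy_{i+1}$, together with $(y_iy_{i+1})^{-1}$ in the affine case.
\end{proof}

\section{The center of the affine and degenerate affine BMW algebras}\label{sec:center}

In this section we recall the basis theorem, check that the choices made in it are immaterial, and then choose a basis which exhibits the center.

\subsection{Bases of $W_k$}

A \emph{diagram} $d$ is a partition of the top vertices $1,\ldots,k$ and the bottom vertices $1',\ldots,k'$ of a rectangle into $k$ pairs, called edges. Let $\ell(d)$ be the number of pairs of edges whose ends alternate around the boundary. A word in the $t_i^{\pm1}$ and $e_i$ is drawn as a tangle, with its first letter on top. It is a \emph{reduced word} for $d$ if it joins the vertices as $d$ does, has no closed loops, and has exactly $\ell(d)$ crossings. Every diagram has a reduced word, and in a reduced word no strand crosses itself.

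For each $d$, choose a reduced word $T_d$ and \emph{mark} one end of each edge. The \emph{monomials of $d$} are
\begin{equation}\label{monomials}
\Big(\prod_{i\text{ marked}}y_i^{a_i}\Big)\,T_d\,\Big(\prod_{j'\text{ marked}}y_j^{b_j}\Big),
\end{equation}
with exponents in $\mathbb Z_{\ge0}$ in the degenerate case and in $\mathbb Z$ in the affine case.

\begin{thm}\label{basis}
For some choice of reduced words and marks, the monomials \eqref{monomials}, taken over all diagrams $d$, form a $C$-basis of $W_k$.
\end{thm}

The degenerate case is \cite[Theorem 4.6]{Naz} and \cite[Theorem 2.12]{AMR}, and the affine case is \cite[Theorem 2.25]{GH2}. We quote the theorem in the generality in which it serves as the input to \cite{DRV} (Theorems 4.1(a) and 4.4(a) there). In \cite{GH2} the parameter $\omega_0$ is taken to be invertible; see \cite{GRS} for the version in the tangle category, where it need not be.

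\begin{prop}\label{anymarks}
Theorem \ref{basis} holds for every choice of reduced words and marks.
\end{prop}

\begin{proof}
Let $B_n$ be the span of the words with at most $n$ crossings, with $B_{-1}=0$, and let $F_n$ be the $P$-bimodule $PB_nP\subseteq W_k$. We use two standard facts.

\smallskip\noindent
(a) \emph{A word with $n$ crossings which joins the vertices as $d$ does is congruent modulo $B_{n-1}$ to a scalar multiple of $T_d$. The scalar is a unit if the word has no closed loops.}

By \eqref{skein}, crossings may be switched modulo $B_{n-1}$. Switch them so that, when the strands are traversed in a fixed order, each crossing is first met from above. The strands are then unknotted and lie in separate layers. So the tangle is a power of $z$, times $\omega_0$ for each closed loop, times a tangle which depends only on $d$. The same applies to $T_d$.

\smallskip\noindent
(b) \emph{If $\ell(d)=n$ and $d$ has the edge $(i,j')$, $(i,j)$ or $(i',j')$ then, respectively,}
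$$y_iT_d\equiv T_dy_j,\qquad y_iT_d\equiv\bar y_jT_d\qquad\text{or}\qquad T_dy_i\equiv T_d\bar y_j\pmod{F_{n-1}}.$$

Push the variable along its strand. At a cup or cap it turns around and is barred, by \eqref{kill}. In the degenerate case it passes each crossing with an error in $B_{n-1}$, by \eqref{cross}. In the affine case, use $t_hy_h=y_{h+1}t_h^{-1}$ and $y_ht_h=t_h^{-1}y_{h+1}$ and their inverses. They show that the variable passes without error through one of $t_h$ and $t_h^{-1}$, turning it into the other. The strand meets each crossing at most once, so we may switch crossings as needed before the push and restore them after it. This changes each side by an element of $F_{n-1}$.

\smallskip
By (a) and (b), the monomials with $\ell(d)=n$ span $F_n/F_{n-1}$, and a change of words or marks only reindexes their images and multiplies them by units. In particular, the monomials with $\ell(d)\le n$ span $F_n$. For the choice in Theorem \ref{basis}, it follows that $W_k=\bigcup_nF_n$ and that the monomials with $\ell(d)=n$ give a basis of $F_n/F_{n-1}$. These two statements then hold for every choice.
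\end{proof}

\subsection{The center of $W_k$}

\begin{thm}[{\cite[Theorems 4.2 and 4.5]{DRV}}]\label{center}
The center of the degenerate affine BMW algebra is
$$\{f\in C[y_1,\ldots,y_k]^{S_k}\mid f(y_1,-y_1,y_3,\ldots,y_k)=f(0,0,y_3,\ldots,y_k)\},$$
and the center of the affine BMW algebra is
$$\{f\in C[y_1^{\pm1},\ldots,y_k^{\pm1}]^{S_k}\mid f(y_1,y_1^{-1},y_3,\ldots,y_k)=f(1,1,y_3,\ldots,y_k)\}.$$
\end{thm}

\begin{proof}
Since $W_1=P$, assume that $k\ge2$. In both cases the cancellation condition says that $f(y_1,\bar y_1,y_3,\ldots,y_k)$ does not depend on $y_1$, that is, $f\in P_1+r_1P$. By symmetry, the ring in the statement is
$$R_k=\{f\in P^{S_k}\mid f\in P_i+r_iP\text{ for }1\le i<k\}.$$

\noindent\emph{Step 1: The centralizer of $P$ in $W_k$ is $P$.}\\
For a diagram $d\ne1$, let $m=m(d)$ be the least index such that $(m,m')$ is not an edge of $d$. Then $d$ is a diagram on the columns $m,\ldots,k$ with vertical edges added on the left, so we may choose $T_d$ to be a word in the $t_i^{\pm1}$ and $e_i$ with $i\ge m$. The vertices $m$ and $m'$ lie on different edges; \emph{mark both of them}, and mark the other edges in any way. If $M_d$ is the span of the monomials of $d$ then, by Proposition \ref{anymarks},
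$$W_k=P\oplus\bigoplus_{d\ne1}M_d.$$
By \eqref{far}, $y_j$ commutes with $M_d$ for $j<m$. Identify $M_d$, through its basis, with the (Laurent) polynomials in variables $x_v$ indexed by the marked vertices $v$. Left and right multiplication by $y_m$ become multiplication by $x_m$ and by $x_{m'}$. Since $x_m-x_{m'}$ is not a zero divisor, $a\mapsto[y_m,a]$ maps $M_d$ injectively into itself.

Now let $a=f+\sum_{d\ne1}a_d$, with $f\in P$ and $a_d\in M_d$, and suppose that $a\notin P$. If $m$ is the least value of $m(d)$ with $a_d\ne0$, then
$$[y_m,a]=\sum_{m(d)=m}[y_m,a_d]\ne0.$$

\noindent\emph{Step 2: $f\in P$ commutes with $e_i$ $\Leftrightarrow$ $f\in P_i+r_iP$.}\\
Substituting $\bar y_i$ for $y_{i+1}$ shows that $f\equiv\sum_ng_ny_i^n\pmod{r_iP}$ for unique $g_n\in P_i$. By \eqref{far} and \eqref{kill},
$$[f,e_i]=\sum_{n\ne0}g_n(y_i^ne_i-e_iy_i^n).$$
Marking $i$ and $i'$ shows that the elements $y_i^ae_iy_i^b$ are linearly independent over $P_i$. So $[f,e_i]=0$ exactly when $g_n=0$ for all $n\ne0$. (For the walled Brauer analogue of this step, see \cite[\S4]{Sa}.)

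\medskip\noindent\emph{Step 3: $f\in P$ commutes with $\tau_i$ $\Leftrightarrow$ $s_if=f$.}\\
The ring $P$ is a free $P^{s_i}$-module with basis $1,y_i$. Write $f=f_0+f_1y_i$ with $f_0,f_1\in P^{s_i}$. By Proposition \ref{hecke} and \eqref{tau},
$$[\tau_i,f]=f_1[\tau_i,y_i]=f_1r_i\big((y_{i+1}-y_i)t_i-c_i\big).$$
Marking the top vertices shows that $1$ and $t_i$ are linearly independent in the left $P$-module $W_k$. Since $r_i(y_{i+1}-y_i)$ is not a zero divisor in $P$, $[\tau_i,f]=0$ exactly when $f_1=0$.

\medskip
By Steps 1--3, every central element lies in $R_k$. Conversely, let $f\in R_k$. Then $f$ commutes with $P$ and, by Step 2, with each $e_i$. Write $f=g+r_ih$ with $g\in P_i$ and $h\in P$. Since $s_i$ fixes $f$, $g$ and $r_i$, and $r_i$ is not a zero divisor in $P$, we have $h\in P^{s_i}$. As $t_i$ commutes with $g$ and $r_i$, Proposition \ref{hecke} gives
$$[t_i,f]=[t_i,r_ih]=[\tau_i,h]=0.$$
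Thus $f$ is central.
\end{proof}

\begin{remark}
Step 1 proves more: for each $j\le k$, the centralizer of $y_1,\ldots,y_j$ in $W_k$ is $P\oplus\bigoplus_{m(d)>j}M_d$.
\end{remark}

\end{document}
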